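\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cP}{{\cal P}}
\newcommand{\head}[1]{\vspace*{3ex}\noindent{\bf #1}\par\nopagebreak\vspace*{1ex}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\Large The $\Z^n$ lattice is the worst unimodular quantizer}
\vspace*{4ex}

\head{Introduction.}

For a lattice $L\subset\R^n$, let $I(L)$ be the mean of ${\rm dist}(a,L)^2$
over $a\in\R^n/L$. This is the second moment of the Voronoi cell of~$L$, or
the mean squared error of $L$ as a quantizer \cite[Ch.~2,\,21]{SPLAG}. For
instance $I(\Z^n)=n/12$. We show that {\sl every other unimodular integral
lattice in $\R^n$ has $I(L)<n/12$.} More generally, among integral lattices of
any given rank $n$ and discriminant~$\delta$, both $I(L)$ and $I(L^*)$ are
maximized by $L=\Z^{n-1}\oplus\sqrt\delta\,\Z$.

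Elkies \cite{E} characterized $\Z^n$ as the one unimodular lattice whose
characteristic vectors all have norm at least~$n$. This is the arithmetic
input to the Seiberg--Witten proof of Donaldson's theorem, and Owens and Strle
\cite{OS} extended it to arbitrary discriminant. Those theorems bound the
distance to the lattice from one special point. A bound on $I(L)$ controls the
distance from every point, because Magazinov \cite{M} proved that the covering
radius $\mu(L)$ of any lattice satisfies
\begin{equation}
\mu(L)^2\le 3I(L).
\label{mag}
\end{equation}
We shall recover Elkies' theorem in this way.

The constant $1/12$ is the one predicted by the strong slicing conjecture for
symmetric convex bodies, which says that the cube has the largest isotropic
constant. Regev and Stephens-Davidowitz \cite[\S6]{RS} showed that this
conjecture would give $I(L)\le n/12$ for every \underline{stable} lattice,
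meaning a lattice of covolume~1 with no sublattice of smaller covolume.
Unimodular lattices are stable. Combined with the recent sharp slicing bound
for general convex bodies \cite{OAI}, their argument yields $I(L)\le n/e^2$.
Our result proves the predicted bound, with its equality case, for the
unimodular lattices of every dimension. We do not prove it for all stable
lattices.

As in \cite{E}, we build an invariant function from theta series and apply the
maximum principle. Here the function is the logarithm of a theta series
averaged over all real characteristics, and it is subharmonic rather than
holomorphic. This average is known in Arakelov theory \cite{A}, and its
relation to second moments is due to de~Jong and Shokrieh \cite{dJS} and Wilms
\cite{W}. Indeed our inequality for $\delta=1$ can also be extracted from the
function field height formula of \cite{dJS}, applied to $E\otimes L$ for a
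varying elliptic curve~$E$, though I have not seen this consequence drawn. That
formula requires a principal polarization. For $\delta>1$ we use a Wronskian
in $n$ variables, in the spirit of the modular Wronskian (see \cite{Mas}). It
turns the problem into one of polynomial interpolation, which we solve by
reduction modulo a prime. The proofs use none of the results just cited.

\head{Theta series with characteristics and their Wronskians.}

Write $H=\{t=x+iy:y>0\}$. The maps $t\mapsto t+1$ and $t\mapsto-1/t$ generate
the modular group~$\Gamma$, and each orbit of $\Gamma$ meets the region
$|x|\le1/2$, $y\ge\sqrt3/2$. Dedekind's function
$\eta(t)=e^{\pi it/12}\prod_{j\ge1}(1-e^{2\pi ijt})$ has no zeros in $H$ and
satisfies
\begin{equation}
|\eta(t+1)|=|\eta(t)|,\qquad |\eta(-1/t)|=|t|^{1/2}|\eta(t)|;
\label{eta}
\end{equation}
see \cite[Ch.~VII]{Serre}.

Let $L\subset\R^n$ be an integral lattice, $L^*$ its dual, and
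$\delta=[L^*:L]$ its discriminant. Let $P_1,\dots,P_\delta$ be linearly
independent homogeneous polynomials on $\R^n$ whose span $\cP$ is closed under
differentiation. For $t\in H$, $a,b\in\R^n$, a coset $\gamma\in L^*/L$ and
$P\in\cP$, put
\begin{equation}
\theta_{\gamma,P}(t;a,b):=\sum_{v\in\gamma}P(v+a)\,
e^{\pi it|v+a|^2+2\pi i(v+a,b)},
\end{equation}
and form the $\delta\times\delta$ determinant
\begin{equation}
W(t;a,b):=\det\bigl(\theta_{\gamma,P_j}(t;a,b)\bigr)_{\gamma,j}.
\end{equation}
It is holomorphic in $t$ and jointly real-analytic in $t,a,b$. When $L$ is
unimodular we take $P_1=1$, and $W$ is the usual theta series with
characteristics.

By Taylor's formula, $P_j(v+a)$ is $P_j(v)$ plus a combination of those
$P_i(v)$ that have lower degree. Column operations therefore give
\begin{equation}
W(t;a,b)=e^{\delta(\pi it|a|^2+2\pi i(a,b))}f(t,ta+b),
\label{hol}
\end{equation}
where
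\begin{equation}
f(t,z):=\det\Bigl(\sum_{v\in\gamma}P_j(v)\,
e^{\pi it|v|^2+2\pi i(v,z)}\Bigr)_{\gamma,j}
\label{fdef}
\end{equation}
is an entire function of $z\in{\bf C}^n$.

Translating $a$ by a vector of $L^*$ permutes the rows of~$W$. Translating $b$
by such a vector multiplies each row by a number of absolute value~1. So $|W|$
is a function on $H\times(\R^n/L^*)^2$.

Choose a characteristic covector, that is, $w\in L^*$ with
$|l|^2\equiv(l,w)\bmod2$ for all $l\in L$. For $v\in L^*$ and $l\in L$ we have
\[
|v+l+a|^2\equiv|v+a|^2+2(l,a+w/2)\bmod2 .
\]
Thus on each coset $\gamma$ the function $e^{\pi i|v+a|^2}$ equals
$e^{2\pi i(v+a,a+w/2)}$ times a constant of absolute value~1, and
\begin{equation}
|W(t+1;a,b)|=|W(t;a,b+a+w/2)|.
\label{WT}
\end{equation}

If $P$ is homogeneous of degree $d$, the Fourier transform of
$P(v)e^{\pi it|v|^2}$ is
\[
(t/i)^{-n/2}\,t^{-d}\,\tilde P(\xi)\,e^{-\pi i|\xi|^2/t}.
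\]
Here $\tilde P-P$ is a combination, with coefficients depending on~$t$, of the
iterated Laplacians $\Delta P,\Delta^2P,\dots$. Poisson summation now gives
\[
\theta_{\gamma,P}(t;a,b)=\frac{e^{2\pi i(a,b)}}{(t/i)^{n/2}\,t^{d}}
\sum_{\gamma'\in L^*/L}\frac{e^{2\pi i(\gamma,\gamma')}}{\sqrt\delta}\,
\theta_{\gamma',\tilde P}(-1/t;-b,a).
\]
The matrix $(\delta^{-1/2}e^{2\pi i(\gamma,\gamma')})$ is unitary. The
substitution $P_j\mapsto\tilde P_j$ is unipotent, since $\cP$ is closed under
differentiation. Taking determinants we obtain
\begin{equation}
|W(-1/t;-b,a)|=|t|^k\,|W(t;a,b)|,\qquad
k:=\frac{n\delta}2+\sum_{j=1}^\delta\deg P_j .
\label{WS}
\end{equation}

Now let $M(t)$ be the mean of $\log|W(t;a,b)|$ over $(a,b)\in(\R^n/L^*)^2$,
and set
\begin{equation}
R(t):=M(t)-2k\log|\eta(t)|.
\end{equation}
The integrand is bounded above, uniformly for $t$ in a compact set. Hence $M$
is upper semicontinuous by Fatou's lemma, and by Fubini's theorem it inherits
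the sub-mean-value inequality from $\log|W|$. So $R$ is subharmonic on $H$, or
identically $-\infty$. The substitutions for $(a,b)$ in (\ref{WT}) and
(\ref{WS}) preserve Haar measure. With (\ref{eta}) this shows that
{\bf $R$ is invariant under~$\Gamma$}.

The second moment governs the growth of $R$ at the cusp. For $y\ge1$ we have
\[
|\theta_{\gamma,P_j}(t;a,b)|\le
e^{-\pi(y-1)\,{\rm dist}(-a,\gamma)^2}
\sum_{v\in\gamma}|P_j(v+a)|\,e^{-\pi|v+a|^2},
\]
and the last sum is bounded independently of~$a$. Therefore
\[
\log|W(t;a,b)|\le-\pi y\sum_\gamma{\rm dist}(-a,\gamma)^2+O(1).
\]
This sum has $\delta$ terms, each with mean $I(L)$ over $a\in\R^n/L$. Since
$\log|\eta(t)|=-\pi y/12+O(1)$, we find
\begin{equation}
R(t)\le\pi y\Bigl(\frac k6-\delta I(L)\Bigr)+O(1)\qquad(y\ge1).
\label{cusp}
\end{equation}

It remains to keep $R$ from being identically $-\infty$. Let $V$ be the
Voronoi cell of~$L$. Call $a$ \underline{generic} if $L^*+a$ misses the
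boundary of~$V$; almost all $a$ are generic. For such $a$ the set
\[
X_a:=\{v\in L^*:v+a\in V\}
\]
contains one vector from each coset of $L$, namely the unique minimizer of
$|v+a|$. Say that $\cP$ \underline{interpolates} if
$\det(P_j(v))_{v\in X_a,\,j}\ne0$ for some generic~$a$. For this $a$,
\begin{equation}
\lim_{y\to\infty}|W(iy;a,0)|\prod_{v\in X_a}e^{\pi y|v+a|^2}
=|\det(P_j(v+a))|=|\det(P_j(v))|\ne0 .
\label{lead}
\end{equation}
So for large $y$ the entire function $f(iy,\cdot)$ is not identically zero,
and the logarithm of its absolute value is locally integrable. By (\ref{hol}),
$R(iy)$ is then finite.

\head{The largest second moment.}

We first apply the maximum principle to~$R$.

\vspace*{1ex}

{\bf Proposition.} {\sl If $\cP$ interpolates, then
\begin{equation}
12\,I(L)\le n+\frac2\delta\sum_{j=1}^\delta\deg P_j .
\label{main}
\end{equation}
If equality holds, then for every $a,b\in\R^n$ the function $W(\cdot\,;a,b)$
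either has no zeros in $H$ or vanishes identically.}

\vspace*{1ex}

{\sl Proof\/}: The inequality says that $\delta I(L)\le k/6$. Suppose
$\delta I(L)\ge k/6$. By (\ref{cusp}), $R$ is bounded above for $y\ge1$. For
$\epsilon>0$ the function $R-\epsilon y$ is subharmonic, is periodic in $x$,
and tends to $-\infty$ as $y\to\infty$. Its maximum over $y\ge1$ is therefore
attained on the line $y=1$. Letting $\epsilon\to0$ gives the same conclusion
for~$R$. By $\Gamma$-invariance, the supremum of $R$ over $H$ is then its
supremum over the compact rectangle $|x|\le1/2$, $\sqrt3/2\le y\le1$. Thus $R$
attains its maximum in $H$, and so is constant. The constant is finite because
$\cP$ interpolates. Now (\ref{cusp}) forces $\delta I(L)=k/6$. This proves
(\ref{main}), and shows that $M$ is harmonic in the case of equality.

In that case suppose $W(\cdot\,;a_0,b_0)$ vanishes at $t_0$ but not
identically. Fix a disc $|t-t_0|\le r$ in~$H$. By Hurwitz's theorem,
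$W(\cdot\,;a,b)$ has a zero in $|t-t_0|<r/2$ for all $(a,b)$ near $(a_0,b_0)$.
Since $M(t_0)$ is finite, $W(t_0;a,b)\ne0$ for almost all $(a,b)$, and for
these we may apply Jensen's formula. It shows that the mean of $\log|W|$ over
the circle $|t-t_0|=r$ is at least $\log|W(t_0;a,b)|$, and exceeds it by at
least $\log2$ when $(a,b)$ is near $(a_0,b_0)$. Averaging over $(a,b)$
contradicts the mean value property of~$M$.~~QED

\vspace*{1ex}

For dual lattices we need to bound the degrees of a set of monomials. Call
$D\subseteq\{0,\dots,q-1\}^n$ a \underline{downset} if decreasing a nonzero
coordinate of an element of $D$ gives another element of~$D$. Write
$|\alpha|=\alpha_1+\dots+\alpha_n$. The following is a simple form of Lindsey's
edge-isoperimetric inequality~\cite{L}.

\vspace*{1ex}

{\bf Lemma.} {\sl A downset $D\subseteq\{0,\dots,q-1\}^n$ with $\rho q^n$
elements satisfies
\[
\sigma(D):=q^{-n-1}\sum_{\alpha\in D}(n+2|\alpha|)\le\rho\,(n-1+\rho).
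\]}

{\sl Proof\/}: For $n=0$ both sides vanish. For $n>0$, slice $D$ according to
the last coordinate into downsets $D_0\supseteq\dots\supseteq D_{q-1}$, of
densities $\rho_0\ge\dots\ge\rho_{q-1}$. Exactly $2s+1$ pairs $(i,j)$ have
$\max(i,j)=s$. So by induction
\begin{align*}
\sigma(D)&=\frac1q\sum_s\sigma(D_s)+\frac1{q^2}\sum_s(2s+1)\rho_s\\
&\le(n-2)\rho+\frac1{q^2}\sum_{i,j}
\Bigl(\frac{\rho_i^2+\rho_j^2}2+\min(\rho_i,\rho_j)\Bigr).
\end{align*}
Since $(\rho_i-\rho_j)^2\le|\rho_i-\rho_j|$, each term of the last sum is at
most $\rho_i\rho_j+(\rho_i+\rho_j)/2$. Hence
$\sigma(D)\le(n-2)\rho+\rho^2+\rho$.~~QED

\vspace*{1ex}

We come to the main result.

\vspace*{1ex}

{\bf Theorem.} {\sl Let $L$ be an integral lattice in $\R^n$ of
discriminant~$\delta$.

{\rm(i)} We have
\[
I(L)\le\frac{n-1+\delta}{12},\qquad I(L^*)\le\frac{n-1+\delta^{-1}}{12}.
\]

{\rm(ii)} If $\delta$ is a prime power and
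$L^*/L\cong\Z/d_1\oplus\dots\oplus\Z/d_n$, then
\[
I(L)\le\frac{d_1+\dots+d_n}{12},\qquad
I(L^*)\le\frac{d_1^{-1}+\dots+d_n^{-1}}{12}.
\]

{\rm(iii)} If $\delta=1$ then $I(L)\le n/12$, with equality only for
$L\cong\Z^n$.}

\vspace*{1ex}

All these bounds are sharp. Indeed $I$ is additive over orthogonal sums and
$I(\sqrt d\,\Z)=d/12$. So equality holds in (i) for
$\Z^{n-1}\oplus\sqrt\delta\,\Z$, and in (ii) for $\bigoplus_i\sqrt{d_i}\,\Z$.

\vspace*{1ex}

{\sl Proof\/}: (i) Fix a generic $a$ and a linear form $\ell$ that takes
distinct values on~$X_a$. By Vandermonde's determinant, the span of
$1,\ell,\dots,\ell^{\delta-1}$ interpolates. The first inequality is then
(\ref{main}).

For the second, let $q>\delta$ be a prime and let $m$ be the largest multiple
of $\delta$ with $m\le q$. The lattice $K=\sqrt m\,L^*$ is integral, since
$\delta L^*\subseteq L$. It has discriminant $m^n/\delta$, dual
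$K^*=L/\sqrt m$, and second moment $mI(L^*)$. We apply the Proposition to~$K$.

Let $V$ be the Voronoi cell of $K$, and let $X\subset K^*$ be the set $X_a$ for
some $a$ that is generic for~$K$. The difference of two vectors of $X$ lies in
the interior of $2V$, hence in the interior of $2(q/m)V$. That interior
contains no nonzero vector of $(q/m)K$, and
\[
(q/m)K=qL^*/\sqrt m\ \supseteq\ qK^* .
\]
So the vectors of $X$ are distinct modulo $qK^*$.

Take linear coordinates $\xi_1,\dots,\xi_n$ that identify $K^*$ with $\Z^n$,
and regard each monomial $\xi^\alpha$ as a function $X\to\Z/q$. Because $X$
embeds in $(\Z/q)^n$, the monomials span all such functions. List them by
degree, and lexicographically within each degree. Let $D$ be the set of
$\alpha$ for which $\xi^\alpha$ is not a combination of earlier monomials. The
corresponding monomials form a basis. Thus $\#D=m^n/\delta$, and the integer
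$\det(\xi^\alpha(v))_{v\in X,\,\alpha\in D}$ is nonzero, being nonzero
modulo~$q$.

If a monomial is a combination of earlier ones, so is each of its multiples.
Moreover $\xi_i^q=\xi_i$ as functions to $\Z/q$. Hence $D$ is a downset in
$\{0,\dots,q-1\}^n$, of density $(m/q)^n/\delta\le1/\delta$. The span of the
polynomials $\xi^\alpha$ with $\alpha\in D$ is therefore closed under
differentiation, and it interpolates. The Proposition and the Lemma give
\[
12\,m\,I(L^*)\le\frac1{\#D}\sum_{\alpha\in D}(n+2|\alpha|)
\le q\,(n-1+\delta^{-1}).
\]
As $q\to\infty$ we have $m/q\to1$, and the second inequality follows.

\vspace*{1ex}

(ii) Let $\delta$ be a power of the prime~$p$. Choose linear coordinates
$\xi_i$ in which $L^*=\Z^n$ and $L=d_1\Z\oplus\dots\oplus d_n\Z$. Let $\cP$ be
spanned by the monomials $\xi^\alpha$ with $\alpha$ in the box
$B=\prod_i\{0,\dots,d_i-1\}$. Another basis of $\cP$ consists of the
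integer-valued polynomials
\[
Q_\alpha=\prod_{i=1}^n\binom{\xi_i}{\alpha_i}\qquad(\alpha\in B).
\]
We have $(1+T)^{d_i}=1$ in the ring $(\Z/p)[T]/(T^{d_i})$. So for
$\alpha_i<d_i$ and integral $\xi_i$, the residue of $\binom{\xi_i}{\alpha_i}$
modulo $p$ depends only on $\xi_i$ modulo~$d_i$.

Both $X_a$ and $B$ are complete sets of representatives for $L^*/L$. Hence, up
to the order of its rows, the matrix $(Q_\alpha(v))_{v\in X_a,\,\alpha\in B}$
is congruent modulo $p$ to $(Q_\alpha(v))_{v,\alpha\in B}$. The latter is
triangular with ones on the diagonal. So $\cP$ interpolates. The mean degree of
its monomials is $\sum_i(d_i-1)/2$, and (\ref{main}) reads
$12\,I(L)\le\sum_id_i$.

The bound on $I(L^*)$ follows by applying this to the integral lattice
$\sqrt\delta\,L^*$, whose discriminant group is $\bigoplus_i\Z/(\delta/d_i)$.

\vspace*{1ex}

(iii) The inequality is contained in (i). Suppose $\delta=1$ and $I(L)=n/12$.
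Then equality holds in the Proposition with $P_1=1$, so
\begin{equation}
W(t;a,b)=0\ \hbox{ for one } t\in H\quad\Longrightarrow\quad
W(t;a,b)=0\ \hbox{ for all } t\in H.
\label{rigid}
\end{equation}
When this happens, $L+a$ has at least two shortest vectors, for otherwise one
term of the series would dominate as $t\to i\infty$.

Let $v$ be a shortest nonzero vector of $L$, and put $N=|v|^2$. We show that
$N=1$. For $u\in L$ other than $0$ and $-v$,
\[
|u+v/2|^2=\tfrac12\bigl(|u|^2+|u+v|^2\bigr)-\tfrac14N\ge\tfrac34N,
\]
whereas for $u=0$ and $u=-v$ the left side is $N/4$. So for $a$ near $v/2$ and
large~$y$, those two terms dominate the series (\ref{fdef}). Write
\[
a=\frac v2+c+\alpha\,\frac vN,\qquad b=\Bigl(\frac12+\beta\Bigr)\frac vN,
\qquad\zeta=t\alpha+\beta,
\]
with $c\perp v$ and $\alpha,\beta\in\R$. Then there is $\epsilon>0$ such that
\begin{equation}
f(t,ta+b)=1-e^{-2\pi i\zeta}+o(1)\qquad(t=iy,\ y\to\infty),
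\label{two}
\end{equation}
uniformly for $|c|\le\epsilon$, $|\alpha|\le\epsilon$ and all~$\beta$.

Fix $c$ with $|c|\le\epsilon$, and fix $t=iy$ with $y$ large. The left side of
(\ref{two}) is a holomorphic function of~$\zeta$, and $|\zeta|\le1/4$ implies
$|\alpha|\le\epsilon$. By Rouch\'e's theorem this function has a zero with
$|\zeta|<1/4$. Keep the corresponding $\alpha,\beta$ fixed. By (\ref{hol}) and
(\ref{rigid}), the left side of (\ref{two}) then vanishes for all~$t$, so
$e^{2\pi y\alpha-2\pi i\beta}\to1$ as $y\to\infty$. Since $|\beta|<1/4$, this
forces $\alpha=\beta=0$. We have shown that
\[
W\Bigl(t;\ \frac v2+c,\ \frac v{2N}\Bigr)=0
\]
for all $t$ and all small $c\perp v$. By analyticity the same holds for all
$c\perp v$. Thus $L+a$ has at least two shortest vectors whenever $(a,v)=N/2$.

Since $v$ is primitive and $L$ is unimodular, some $u\in L$ has $(u,v)=1$. Put
$s=1/2-1/N$ and $a=u+sv$, so that $(a,v)=N/2$. If $N\ge2$ then $|sv|<|v|/2$,
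and $sv$ is the unique shortest vector of $L+a$. This contradiction proves
$N=1$.

Therefore $L=\Z v\oplus L'$, where $L'$ is a unimodular integral lattice of
rank $n-1$ with $I(L')=(n-1)/12$. By induction $L\cong\Z^n$.~~QED

\vspace*{1ex}

Let $L$ be a unimodular integral lattice other than~$\Z^n$. Its Voronoi cell
has volume~1, and the covariance matrix of the cell has trace $I(L)<n/12$. By
the inequality of the arithmetic and geometric means, the isotropic constant of
the cell is less than $1/\sqrt{12}$. So the symmetric strong slicing conjecture
holds for these cells. Also, (\ref{mag}) gives $\mu(L)^2<n/4$. Applied to the
point $w/2$, with $w$ characteristic, this produces a characteristic vector of
norm less than~$n$, which is the theorem of~\cite{E}. In the same way the bound
on $I(L^*)$ in (i) produces a characteristic covector of norm at most
$n-1+1/\delta$, which for odd $\delta$ is the inequality of~\cite{OS}.

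Two questions are left open. I do not know whether (ii) holds for arbitrary
discriminant, with the $d_i$ taken to be the invariant factors of $L^*/L$. Nor
have I been able to reach all stable lattices. The Proposition does apply, after
scaling, to every lattice with a rational Gram matrix. What is missing is a
sharp bound, in terms of stability alone, on the mean degree needed to
interpolate on~$X_a$.

\vspace*{3ex}
\end{document}
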